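\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\udiv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\us}{\underline{\sigma}}

\title{Propagation of chaos for $W^{-1,\infty}$ kernels\\
without large deviation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the relative entropy estimate of Jabin and Wang for diffusing
particles with an interaction kernel in $\dot W^{-1,\infty}$. In the evolution of the
relative entropy, the singular kernel can be exchanged, with no error, for an explicit
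bounded one. The large deviation estimate at the core of the original proof is then not
needed, and Hoeffding's lemma is enough. The theorem is recovered in full, and the limit
density only has to lie in $W^{2,p}$ for one exponent $p>d$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Motivation}

Let $N$ particles move on the torus $\Pi^d=\R^d/\mathbb{Z}^d$ according to
\begin{equation}\label{sde}
\ud X_i=F(X_i)\ud t+\frac1N\sum_{j\ne i}K(X_i-X_j)\ud t+\sqrt{2\sigma_N}\ud W^i_t,
\qquad i=1,\dots,N,
\end{equation}
with independent Brownian motions $W^i$. For large $N$ they are expected to behave like
independent particles whose common density solves
\begin{equation}\label{limit}
\partial_t\bar\rho+\udiv\big(\bar\rho\,[F+K\star\bar\rho]\big)=\sigma\,\Delta\bar\rho .
\end{equation}
Jabin and Wang \cite{JW} proved this with an explicit rate when the diffusion does not
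vanish and both $K$ and $\udiv K$ belong to $\dot W^{-1,\infty}$. This class contains the
Biot--Savart kernel, for which \eqref{limit} with $F=0$ is the vorticity form of the 2d
Navier--Stokes equations. The convergence of the vortex model was known before, without a
rate; see \cite{FHM}.

The difficult part of \cite{JW} is its Theorem 4, the large deviation bound
\begin{equation}\label{ldp}
\sup_N\int_{\Pi^{dN}}\exp\Big(\frac1N\sum_{i,j=1}^N\phi(x_i,x_j)\Big)
\prod_{i=1}^N\bar\rho(x_i)\ud x_i<\infty
\end{equation}
for small, possibly discontinuous $\phi$ with zero $\bar\rho$-mean in each variable. The
simplifications known to us give other proofs of \eqref{ldp} and keep the rest of the
argument. Our purpose is to show that the main theorem of \cite{JW} needs no estimate of
this type. We use two elementary facts instead.
\begin{itemize}
\item There is a \emph{bounded} field $B(x,z)$ with
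$\udiv_x(\bar\rho(x)B(x,z))=\udiv_x(\bar\rho(x)K(x-z))$. The relative entropy sees the
kernel only through this divergence.
\item Averages of bounded independent variables are sub-Gaussian.
\end{itemize}
Section~\ref{sec:main} states these facts as Propositions~\ref{prop:B} and
\ref{prop:lln} and derives the theorem from them. They are proved in
Sections~\ref{sec:B} and \ref{sec:lln}. The proof uses no result of \cite{JW}.

\subsection{Main results for non-vanishing diffusion}

We work in the setting of \cite{JW}. Vectors and matrices carry the Euclidean norm.

\begin{definition}
A scalar distribution belongs to $\dot W^{-1,\infty}(\Pi^d)$ if it is the divergence of a
bounded vector field. A vector-valued one does if it is the row-wise divergence of a
bounded matrix field. The norm is the infimum of the $L^\infty$ norms of such fields.
\end{definition}

Put $\|K\|=\|K\|_{\dot W^{-1,\infty}}+\|\udiv K\|_{\dot W^{-1,\infty}}$. The infima are
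attained by weak-$*$ compactness, so we fix bounded Borel fields $V$ and $\tilde K$ with
\[
K_\alpha=\sum_\beta\partial_\beta V_{\alpha\beta},\qquad \udiv K=\udiv\tilde K,\qquad
\sup|V|+\sup|\tilde K|=\|K\| .
\]
As in \cite{JW}, products with $K$ and $\udiv K$ are defined by integration by parts. For
a function $w$ and a vector field $\xi$ in $W^{1,1}(\Pi^d)$,
\begin{equation}\label{pairing}
\begin{split}
\int_{\Pi^d}w(x)\udiv K(x-z)\ud x&=-\int_{\Pi^d}\tilde K(x-z)\cdot\nabla w(x)\ud x,\\
\int_{\Pi^d}K(x-z)\cdot\xi(x)\ud x&=-\int_{\Pi^d}V(x-z):\nabla\xi(x)\ud x,
\end{split}
\end{equation}
where $V:\nabla\xi=\sum_{\alpha,\beta}V_{\alpha\beta}\,\partial_\beta\xi_\alpha$. On
$\Pi^{dN}$ we use \eqref{pairing} with $x=x_i$ and $z=x_j$, $j\neq i$. We write
$\nabla_i=\nabla_{x_i}$, and integrals with no domain indicated are over $\Pi^{dN}$.

The joint law of \eqref{sde} is governed by the Liouville equation
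\begin{equation}\label{liouville}
\partial_t\rho_N+\sum_{i=1}^N\udiv_{x_i}\Big(\rho_N\Big[F(x_i)
+\frac1N\sum_{j\ne i}K(x_i-x_j)\Big]\Big)=\sigma_N\sum_{i=1}^N\Delta_{x_i}\rho_N .
\end{equation}

\begin{definition}[Entropy solution]\label{def:entropy}
Let $\rho_N^0$ be a probability density with finite entropy. A family of probability
densities $\rho_N(t)$ is an entropy solution on $[0,T]$ if it solves \eqref{liouville} in
the sense of distributions with initial value $\rho_N^0$, and for a.e.\ $t$
\begin{equation}\label{dissip}
\begin{split}
\int\rho_N(t)\log\rho_N(t)&+\sigma_N\sum_i\int_0^t\!\!\int\frac{|\nabla_i\rho_N|^2}{\rho_N}
\le\int\rho_N^0\log\rho_N^0\\
&-\sum_i\int_0^t\!\!\int\rho_N\Big(\udiv F(x_i)+\frac1N\sum_{j\ne i}\udiv K(x_i-x_j)\Big).
\end{split}
\end{equation}
\end{definition}

It is understood that the terms in these equations make sense. That is, $F\in L^1(\Pi^d)$,
$F(x_i)\rho_N$ is integrable on $[0,T]\times\Pi^{dN}$, and the dissipation in
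\eqref{dissip} is finite. By Cauchy--Schwarz, the last condition gives
$\rho_N\in L^1([0,T],W^{1,1})$.

We compare $\rho_N$ with $\bar\rho_N=\prod_i\bar\rho(t,x_i)$ through
\[
\HN(t)=\HN(\rho_N\,|\,\bar\rho_N)(t)=\frac1N\int\rho_N\log\frac{\rho_N}{\bar\rho_N}.
\]
For $d<p<\infty$, set
\begin{equation}\label{Lambda}
c_p=\frac{p\sqrt d}{2(p-d)},\qquad
\Lambda=1+\frac{(1+c_p)\|\nabla\bar\rho\|_{L^\infty}+c_p\|\nabla^2\bar\rho\|_{L^p}}
{\inf\bar\rho},
\end{equation}
where the norms and the infimum of $\bar\rho$ are taken uniformly over $t\in[0,T]$.

\begin{theorem}\label{thm}
Let $\udiv F\in L^\infty$, let $K$ and $\udiv K$ belong to $\dot W^{-1,\infty}$, and let
$\sigma_N\ge\us>0$. Let $\rho_N$ be an entropy solution of \eqref{liouville}, and let
$\bar\rho$ solve \eqref{limit} with $\inf\bar\rho>0$ and $\int_{\Pi^d}\bar\rho=1$.
\begin{itemize}
\item[(i)] If $\bar\rho\in L^\infty([0,T],W^{2,p})$ for some $p\in(d,\infty)$, then for
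a.e.\ $t\le T$
\begin{equation}\label{sharp}
\HN(t)\le e^{2d\,\Lambda^2\|K\|^2\,t/\us}\Big(\HN(0)+\frac1N
+\frac{\Lambda^2\,t}{2\us}\,|\sigma-\sigma_N|^2\Big).
\end{equation}
\item[(ii)] If $\bar\rho\in L^\infty([0,T],W^{2,p})$ for all $p<\infty$, then for a.e.\
$t\le T$
\begin{equation}\label{jw}
\HN(t)\le e^{\bar M(\|K\|+\|K\|^2)\,t}\Big(\HN(0)+\frac1N
+\bar M\big(1+t(1+\|K\|^2)\big)\,|\sigma-\sigma_N|\Big),
\end{equation}
where $\bar M$ depends only on
\[
d,\quad\us,\quad\inf\bar\rho,\quad\|\bar\rho\|_{W^{1,\infty}},\quad
\sup_{p\ge1}\frac{\|\nabla^2\bar\rho\|_{L^p}}p,\quad
\frac1N\int\rho_N^0\log\rho_N^0,\quad\|\udiv F\|_{L^\infty}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) is Theorem 1 of \cite{JW}. Part (i) is what the proof gives directly. It
requires a single exponent $p$, and it is quadratic in $\sigma-\sigma_N$. Neither part
assumes that $\rho_N$ is symmetric.
\end{remark}

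\begin{remark}
If $\rho_N$ is taken weakly continuous in time, both bounds hold for every $t$, by lower
semicontinuity of the relative entropy.
\end{remark}

The usual consequence for the marginals $\rho_{N,k}$ of order $k$ follows.

\begin{corollary}
In the setting of part (i), let $\rho_N$ be symmetric, and assume that $\HN(0)=O(1/N)$
and $|\sigma-\sigma_N|=O(N^{-1/2})$. Then
$\|\rho_{N,k}-\bar\rho^{\otimes k}\|_{L^\infty([0,T],L^1)}\le C\sqrt{k/N}$, with $C$
independent of $k$ and $N$.
\end{corollary}

\begin{proof}
For symmetric $\rho_N$, the relative entropy of $\rho_{N,k}$ with respect to
$\bar\rho^{\otimes k}$ is at most $k\HN$ (see \cite{HM}). Pinsker's inequality gives
$\|\rho_{N,k}-\bar\rho^{\otimes k}\|_{L^1}^2\le2k\HN$, and \eqref{sharp} applies.
\end{proof}

The relative entropy method goes back to Yau \cite{Yau}. Its use for \eqref{liouville},
the notion of entropy solution, and the integration by parts that brings out $V$ are taken
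from \cite{JW}. For bounded kernels, it is well known that non-degenerate noise reduces
the entropy estimate to a first-order concentration bound; see the term $A$ in
\cite[Section 2.1]{JW}, and also \cite{Jabir,Lacker}.

The bound \eqref{ldp} has been revisited several times. Lim, Lu and Nolen \cite{LLN}
proved it for bounded $\phi$ by a martingale argument and a sharp Marcinkiewicz--Zygmund
inequality. Inserted in \cite{JW}, this covers the case of bounded $\nabla^2\bar\rho$.
Cheng \cite{Cheng} reports a shorter proof by generating functions, due to Guo, Liang and
Wang. Extensions of \eqref{ldp} are obtained in \cite{LZ} from second-order concentration
inequalities, and in \cite{WZ} from a Mayer--Penrose expansion. S.~Wang \cite{SW} makes
further use of the Fisher information to get sharp bounds on marginals, but his argument
still relies on \eqref{ldp}.

The closest precedent we know for our approach is the work of Jara and Menezes \cite{JM}
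on lattice systems. They write part of the entropy production as the divergence of a flow,
integrate by parts against the Dirichlet form, and control the result by sub-Gaussian
estimates. The contribution here is the observation that, for $\dot W^{-1,\infty}$
kernels, the whole interaction term can be treated in this way with a bounded field.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm}}\label{sec:main}

Fix $p\in(d,\infty)$. We use two Sobolev embeddings on $\Pi^d$: the compact embedding
$W^{1,p}\subset C^0$, and $W^{1,1}\subset L^{p/(p-1)}$. They give
\begin{equation}\label{sobolev}
\|wf\|_{L^1}\le C\|w\|_{W^{1,1}}\|f\|_{L^p},\qquad
\|wf\|_{W^{1,1}}\le C\|w\|_{W^{1,1}}\|f\|_{W^{1,p}} .
\end{equation}
These bounds only serve to justify the computations, and $C$ does not enter the final
estimate.

\subsection{Sketch of the proof}

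\noindent\emph{Step 1: Time evolution of the relative entropy.}
Suppose for the moment that everything is smooth and that $\sigma_N=\sigma$. Then
\[
\begin{split}
\frac{\ud\HN}{\ud t}={}&\frac1N\sum_i\int\bar\rho_N\Big(\frac1N\sum_{j\ne i}K(x_i-x_j)
-K\star\bar\rho(x_i)\Big)\cdot\nabla_i\frac{\rho_N}{\bar\rho_N}\\
&-\frac\sigma N\sum_i\int\rho_N\Big|\nabla_i\log\frac{\rho_N}{\bar\rho_N}\Big|^2 .
\end{split}
\]
The field $\bar\rho(x_i)K(x_i-x_j)$ is integrated against a gradient in $x_i$, so only its
divergence in $x_i$ matters.

\medskip
\noindent\emph{Step 2: Change of kernel.} We may therefore replace $K$ by the following
field.

\begin{proposition}\label{prop:B}
Let $\mu\in W^{2,p}(\Pi^d)$ be a probability density with $\inf\mu>0$, and let $\Lambda$
be given by \eqref{Lambda} with $\mu$ in place of $\bar\rho$. There is a Borel field
$B:\Pi^d\times\Pi^d\to\R^d$ with $|B|\le\Lambda\|K\|$ such that, for all $z\in\Pi^d$ and
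$v\in W^{1,1}(\Pi^d)$,
\begin{equation}\label{swap}
\int_{\Pi^d}v\,\big[\mu\udiv K(x-z)+K(x-z)\cdot\nabla\mu\big]\ud x
=-\int_{\Pi^d}\mu\,B(x,z)\cdot\nabla v\ud x .
\end{equation}
Moreover, $\bar B(x)=\int_{\Pi^d}B(x,z)\mu(z)\ud z$ satisfies
\begin{equation}\label{swapbar}
\int_{\Pi^d}v\,\udiv(\mu\,K\star\mu)\ud x=-\int_{\Pi^d}\mu\,\bar B\cdot\nabla v\ud x .
\end{equation}
\end{proposition}

\noindent\emph{Step 3: A law of large numbers.} After the change of kernel, Young's
inequality and the dissipation leave only the mean square of
\begin{equation}\label{R}
R_i=\frac1N\sum_{j\ne i}B(x_i,x_j)-\bar B(x_i).
\end{equation}
The next bound controls this quantity, and Gronwall's lemma then ends the proof.

\begin{proposition}\label{prop:lln}
Let $\mu$ be a probability density on $\Pi^d$, and let $B:\Pi^d\times\Pi^d\to\R^d$ be
Borel with $|B|\le\beta$. Define $\bar B$ and $R_i$ as above. For every probability
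density $\rho_N$ on $\Pi^{dN}$ and every $i$,
\[
\int\rho_N\,|R_i|^2\le4d\,\beta^2\Big(\HN(\rho_N\,|\,\mu^{\otimes N})+\frac1N\Big).
\]
\end{proposition}

We now give the details for entropy solutions.

\subsection{Time evolution of the relative entropy}

Let $B$ be the field of Proposition~\ref{prop:B} for $\mu=\bar\rho(t)$. The explicit
formula \eqref{defB} below shows that it is jointly measurable in $(t,x,z)$. Write
\[
u=\nabla\log\bar\rho,\qquad
G_i=\nabla_i\log\frac{\rho_N}{\bar\rho_N}=\frac{\nabla_i\rho_N}{\rho_N}-u(x_i).
\]
The quotient is set to $0$ on $\{\rho_N=0\}$, where $\nabla_i\rho_N=0$ a.e.

\begin{lemma}\label{lem:evol}
Under the assumptions of Theorem~\ref{thm}(i), for a.e.\ $t\le T$,
\[
\HN(t)\le\HN(0)+\frac1N\sum_i\int_0^t\!\!\int\rho_N
\Big(\big[R_i+(\sigma-\sigma_N)\,u(x_i)\big]\cdot G_i-\sigma_N|G_i|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\ell=\log\bar\rho$. Dividing \eqref{limit} by $\bar\rho$ gives
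\begin{equation}\label{eqlog}
\partial_t\ell+F\cdot\nabla\ell=g,\qquad
g=-\udiv F-\frac{\udiv\big(\bar\rho\,[K\star\bar\rho-\sigma u]\big)}{\bar\rho}.
\end{equation}
Since $(K\star\bar\rho)_\alpha=\sum_\beta V_{\alpha\beta}\star\partial_\beta\bar\rho$, we
have $g\in L^\infty([0,T],L^p)$. Thus $\ell$ is Lipschitz in time with values in $L^1$. It
is also bounded in $W^{2,p}$, so by compactness it is continuous in time with values in
$C^1$.

\medskip
\noindent\emph{Testing with $\log\bar\rho_N$.} For smooth $\psi(s,x)$ and a.e.\ $t<T$, the
weak form of \eqref{liouville} with test function $\sum_i\psi(s,x_i)$ reads
\begin{equation}\label{weak}
\begin{split}
\Big[\int\rho_N\sum_i\psi(x_i)\Big]_0^t=\sum_i\int_0^t\!\!\int\Big(
&\rho_N\,(\partial_s\psi+F\cdot\nabla\psi)(x_i)-\sigma_N\nabla_i\rho_N\cdot\nabla\psi(x_i)\\
&+\frac1N\sum_{j\ne i}\rho_N\,K(x_i-x_j)\cdot\nabla\psi(x_i)\Big).
\end{split}
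\end{equation}
By \eqref{pairing} and \eqref{sobolev}, the space integrals of the last two terms are at
most $C\|\rho_N(s)\|_{W^{1,1}}\|\psi(s)\|_{W^{2,p}}$ in absolute value. Mollification and
dominated convergence therefore extend \eqref{weak} to all
$\psi\in C^1([0,t]\times\Pi^d)\cap L^\infty([0,t],W^{2,p})$.

For $0<h<T-t$, the time average $\ell_h(s)=h^{-1}\int_s^{s+h}\ell$ belongs to this class.
Because $F$ does not depend on time, $\partial_s\ell_h+F\cdot\nabla\ell_h=g_h$, where
$g_h$ is the same average of $g$. As $h\to0$, we have $\ell_h\to\ell$ uniformly. For
a.e.\ $s$ we also have $\ell_h(s)\to\ell(s)$ in $W^{2,p}$ and $g_h(s)\to g(s)$ in $L^p$,
with uniformly bounded norms. By \eqref{sobolev} and dominated convergence, \eqref{weak}
holds for $\psi=\ell$, with $g$ in place of $\partial_s\psi+F\cdot\nabla\psi$.

Subtract this identity from \eqref{dissip}. The terms in $\udiv F$ cancel, and we find
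\begin{equation}\label{three}
\begin{split}
N\big(\HN(t)-\HN(0)\big)\le\sum_i\int_0^t\!\!\int\Big(
&-\frac1N\sum_{j\ne i}\rho_N\big[\udiv K(x_i-x_j)+K(x_i-x_j)\cdot u(x_i)\big]\\
&+\rho_N\,\frac{\udiv\big(\bar\rho\,[K\star\bar\rho-\sigma u]\big)}{\bar\rho}(x_i)
-\sigma_N\nabla_i\rho_N\cdot G_i\Big).
\end{split}
\end{equation}

\medskip
\noindent\emph{Changing the kernel.} Freeze the time and all the variables except $x_i$.
For almost every choice, $v=\rho_N/\bar\rho(x_i)$ belongs to $W^{1,1}(\Pi^d)$, and
$\bar\rho\,\nabla v=\rho_NG_i$. Apply \eqref{swap} with $z=x_j$, and integrate in the
other variables:
\[
-\int\rho_N\big[\udiv K(x_i-x_j)+K(x_i-x_j)\cdot u(x_i)\big]
=\int\rho_N\,B(x_i,x_j)\cdot G_i .
\]
In the same way, \eqref{swapbar} and an integration by parts in the $\sigma$ term give
\[
\int\rho_N\,\frac{\udiv\big(\bar\rho\,[K\star\bar\rho-\sigma u]\big)}{\bar\rho}(x_i)
=-\int\rho_N\,\big[\bar B(x_i)-\sigma u(x_i)\big]\cdot G_i .
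\]
Finally, $\nabla_i\rho_N=\rho_N\,(G_i+u(x_i))$. Inserting these three identities in
\eqref{three} proves the lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm}}

\noindent\emph{Part (i).} We have $a\cdot G-\sigma_N|G|^2\le|a|^2/(4\us)$ for all vectors
$a$ and $G$, and $|u|\le\Lambda$. Lemma~\ref{lem:evol} thus yields
\[
\HN(t)\le\HN(0)+\frac{\Lambda^2\,t}{2\us}\,|\sigma-\sigma_N|^2
+\frac1{2\us N}\sum_i\int_0^t\!\!\int\rho_N|R_i|^2 .
\]
Since $R_i$ is bounded, so is $\HN$. Proposition~\ref{prop:lln} with
$\beta=\Lambda\|K\|$ gives
\[
\HN(t)\le\HN(0)+\frac{\Lambda^2\,t}{2\us}\,|\sigma-\sigma_N|^2
+\frac{2d\,\Lambda^2\|K\|^2}{\us}\int_0^t\Big(\HN(s)+\frac1N\Big)\ud s .
\]
Gronwall's lemma, applied to $\HN+1/N$, proves \eqref{sharp}.

\medskip
\noindent\emph{Part (ii).} Take $p=2d$. Since
$\|\nabla^2\bar\rho\|_{L^{2d}}\le2d\sup_{q\ge1}\|\nabla^2\bar\rho\|_{L^q}/q$, the number
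$\Lambda$ is bounded in terms of the quantities listed in the theorem. Choose, depending
only on those quantities,
\[
\bar M\ge\max\Big\{\frac{2d\,\Lambda^2}{\us},\ \
\frac1N\int\rho_N^0\log\rho_N^0+\log\frac1{\inf\bar\rho},\ \
\|\udiv F\|_{L^\infty}\Big\}.
\]
If $|\sigma-\sigma_N|\le1$, then \eqref{sharp} implies \eqref{jw}.

If $|\sigma-\sigma_N|>1$, a crude bound is enough. By \eqref{pairing} and Young's
inequality,
\[
\Big|\int\rho_N\udiv K(x_i-x_j)\Big|\le\|K\|\int|\nabla_i\rho_N|
\le\sigma_N\int\frac{|\nabla_i\rho_N|^2}{\rho_N}+\frac{\|K\|^2}{4\us}.
\]
We use this in \eqref{dissip}, together with $\bar\rho_N\ge(\inf\bar\rho)^N$, to get
\[
\begin{split}
\HN(t)&\le\frac1N\int\rho_N^0\log\rho_N^0+\log\frac1{\inf\bar\rho}
+t\Big(\|\udiv F\|_{L^\infty}+\frac{\|K\|^2}{4\us}\Big)\\
&\le\bar M\big(1+t(1+\|K\|^2)\big).
\end{split}
\]
This again implies \eqref{jw}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
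\section{Proof of Proposition \ref{prop:B}}\label{sec:B}

We need a bounded solution of the divergence equation. It comes from the classical
averaging along segments that is used to prove Morrey's inequality (compare
\cite[Chapter 7]{GT}).

\begin{lemma}\label{lem:div}
For $f\in L^p(\Pi^d)$ and $Q=[-\frac12,\frac12]^d$, let
\[
Sf(x)=\int_0^1\!\!\int_Qy\,f(x-sy)\ud y\ud s .
\]
Then $|Sf|\le c_p\|f\|_{L^p}$ and $\udiv Sf=f-\int_{\Pi^d}f$.
\end{lemma}

\begin{proof}
H\"older's inequality and a change of variables give
$\int_Q|f(x-sy)|\ud y\le s^{-d/p}\|f\|_{L^p}$. The bound follows, because
$|y|\le\sqrt d/2$ and $\int_0^1s^{-d/p}\ud s=p/(p-d)$. For smooth $f$,
\[
\udiv Sf(x)=\int_Q\int_0^1y\cdot\nabla f(x-sy)\ud s\ud y
=\int_Q\big(f(x)-f(x-y)\big)\ud y=f(x)-\int_{\Pi^d}f .
\]
The general case follows by density.
\end{proof}

Fix $z$, and write $V_z=V(\cdot-z)$ and $\tilde K_z=\tilde K(\cdot-z)$. Denote by $L(v)$
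the left-hand side of \eqref{swap}. By \eqref{pairing}, \eqref{sobolev} and the product
rule,
\begin{align}
L(v)&=-\int_{\Pi^d}\Big(\tilde K_z\cdot\nabla(v\mu)+V_z:\nabla(v\nabla\mu)\Big)\label{L1}\\
&=-\int_{\Pi^d}\big(\mu\tilde K_z+V_z^{\mathsf T}\nabla\mu\big)\cdot\nabla v
-\int_{\Pi^d}v\,f_z,\label{L2}
\end{align}
where
\[
f_z=\tilde K_z\cdot\nabla\mu+V_z:\nabla^2\mu,\qquad
\|f_z\|_{L^p}\le\|K\|\big(\|\nabla\mu\|_{L^\infty}+\|\nabla^2\mu\|_{L^p}\big).
\]
We have $L(1)=0$. For smooth $\mu$ this is the definition of the distribution $\udiv K$,
and \eqref{L1} is continuous with respect to $\mu\in W^{2,p}$. By \eqref{L2}, $f_z$
therefore has mean zero, and Lemma~\ref{lem:div} gives
\[
\int_{\Pi^d}v\,f_z=-\int_{\Pi^d}Sf_z\cdot\nabla v .
\]
This holds first for smooth $v$, and then for all $v\in W^{1,1}$ by \eqref{sobolev}.
Hence \eqref{swap} holds with
\begin{equation}\label{defB}
B(x,z)=\tilde K(x-z)+\frac{V(x-z)^{\mathsf T}\,\nabla\mu(x)-Sf_z(x)}{\mu(x)} .
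\end{equation}
The bounds on $S$ and $f_z$ show that $|B|\le\Lambda\|K\|$.

It remains to integrate \eqref{swap} against $\mu(z)\ud z$. By \eqref{L1} and Fubini's
theorem, the left-hand side becomes
\[
-\int_{\Pi^d}\Big((\tilde K\star\mu)\cdot\nabla(v\mu)+(V\star\mu):\nabla(v\nabla\mu)\Big)
=\int_{\Pi^d}v\,\udiv(\mu\,K\star\mu),
\]
which proves \eqref{swapbar}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{prop:lln}}\label{sec:lln}

This is a standard sub-Gaussian computation, which takes the place of Theorem 3 of
\cite{JW}. It rests on Hoeffding's lemma \cite{Hoeffding}: a random variable $\xi$ with
values in $[-\beta,\beta]$ satisfies
$\E\,e^{\lambda(\xi-\E\xi)}\le e^{\lambda^2\beta^2/2}$ for all $\lambda\in\R$.

We may assume $\beta>0$. Let $r$ be the $\alpha$-th coordinate of $R_i$, so that
\[
Nr=-\bar B_\alpha(x_i)+\sum_{j\ne i}\big(B_\alpha(x_i,x_j)-\bar B_\alpha(x_i)\big).
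\]
Under $\mu^{\otimes N}$ and conditionally on $x_i$, the $N-1$ terms of the sum are
independent and centered. Applying Hoeffding's lemma with $\lambda$ and with $-\lambda$,
we get
\[
\int\mu^{\otimes N}\cosh(\lambda Nr)\le\cosh(\lambda\beta)\,e^{(N-1)\lambda^2\beta^2/2}
\le e^{N\lambda^2\beta^2/2}.
\]
Take $\lambda=\gamma/(\beta\sqrt{2N})$, where $\gamma$ is a standard Gaussian variable,
and average over $\gamma$. Since $\E\cosh(a\gamma)=e^{a^2/2}$,
\[
\int\mu^{\otimes N}e^{\Psi}\le\E\,e^{\gamma^2/4}=\sqrt2,\qquad\text{where }
\Psi=\frac{Nr^2}{4\beta^2}.
\]
If the relative entropy is infinite there is nothing to prove. Otherwise, Jensen's
inequality gives
\[
\int\rho_N\Psi-N\HN(\rho_N\,|\,\mu^{\otimes N})
=\int\rho_N\log\frac{\mu^{\otimes N}e^\Psi}{\rho_N}\le\log\sqrt2\le1 .
\]
Multiply by $4\beta^2/N$ and sum over the $d$ coordinates.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
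\section{Conclusion}

When $\udiv K=0$, the function to which \cite{JW} applies \eqref{ldp} is
$f_z(x)/\bar\rho(x)$, centered in $z$. There its two cancellations are used together, in
a count of multi-indices. Here they are used one at a time. The cancellation in $x$ makes
$f_z$ the divergence of a bounded field, and the cancellation in $z$ is the centering in
Hoeffding's lemma.

We close with two limits of the method.
\begin{itemize}
\item \emph{Vanishing diffusion.} The argument spends the entropy dissipation, so it needs
$\us>0$. It does not give Theorem 2 of \cite{JW}, which allows $\sigma_N\to0$ for a
smaller class of kernels. It also does not prove \eqref{ldp}, which remains of independent
interest.
\item \emph{Unbounded domains.} The bound on \eqref{defB} uses $\inf\bar\rho>0$. On $\R^d$
one would need a weighted version of Lemma~\ref{lem:div}, which we have not pursued.
\end{itemize}

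\begin{thebibliography}{99}

\bibitem{Cheng} R. Cheng, Propagation of chaos and Gaussian fluctuations for mean-field
coupled maps, arXiv:2608.25772 (2026).

\bibitem{FHM} N. Fournier, M. Hauray, S. Mischler, Propagation of chaos for the 2D viscous
vortex model, \emph{J. Eur. Math. Soc.} 16 (2014), 1423--1466.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem{HM} M. Hauray, S. Mischler, On Kac's chaos and related problems,
\emph{J. Funct. Anal.} 266 (2014), 6055--6157.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JW} P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for
stochastic systems with $W^{-1,\infty}$ kernels, \emph{Invent. Math.} 214 (2018),
523--591; arXiv:1706.09564.

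\bibitem{Jabir} J.-F. Jabir, Rate of propagation of chaos for diffusive stochastic
particle systems via Girsanov transformation, arXiv:1907.09096 (2019).

\bibitem{JM} M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting particle
systems, arXiv:1810.09526 (2018).

\bibitem{Lacker} D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos
for mean field diffusions, \emph{Probab. Math. Phys.} 4 (2023), 377--432.

\bibitem{LLN} T. S. Lim, Y. Lu, J. Nolen, Quantitative propagation of chaos in a
bimolecular chemical reaction-diffusion model, \emph{SIAM J. Math. Anal.} 52 (2020),
2098--2133; arXiv:1906.01051.

\bibitem{LZ} T. S. Lim, S. Zhang, Entropic chaos of mixed mean-field jump processes,
arXiv:2511.22926 (2025).

\bibitem{SW} S. Wang, Sharp local propagation of chaos for mean field particles with
$W^{-1,\infty}$ kernels, arXiv:2403.13161 (2024).

\bibitem{WZ} Z. Wang, X. Zhao, Uniform partition-function estimates for Coulomb modulated
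energy at all positive temperatures, arXiv:2609.00867 (2026).

\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models,
\emph{Lett. Math. Phys.} 22 (1991), 63--80.

\end{thebibliography}

\end{document}
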